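# A short proof of the sharp bound on the number of small cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cong and Xu recently proved that an $n$-vertex graph has $O(n^{\lceil\alpha k\rceil-1})$ $k$-cuts of cost strictly below $\alpha$ times the minimum. We give a short, self-contained proof of their theorem in full generality. It treats all $k\ge2$ at once and never modifies the graph. It uses no splitting off, tree packing or random contraction.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n\ge k$ vertices and nonnegative edge costs $c$. Let $\lambda_k$ be the minimum cost of an edge set whose removal leaves at least $k$ components. The *crossing edge set* of a partition of $V$ consists of the edges between different parts. Its total cost is the *cost* of the partition.

**Theorem (Cong and Xu [4]).** *Fix an integer $k\ge2$ and a real $\alpha\ge1$. The number of partitions of $V$, and hence of distinct crossing edge sets, of cost strictly below $\alpha\lambda_k$ is $O(n^{\lceil\alpha k\rceil-1})$. The implied constant depends only on $k$ and $\alpha$.*

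**Previous work.** Suppose $\lambda_k>0$. For cuts of cost at most $\alpha\lambda_2$, Karger proved the bound $O(n^{2\alpha})$ [8] and later $O(n^{\lfloor2\alpha\rfloor})$ [9]. For cost strictly below $\alpha\lambda_2$, Nagamochi, Nishimura and Ibaraki [12] proved a quadratic bound at $\alpha=4/3$. Henzinger and Williamson [7] extended it to $\alpha=3/2$ and conjectured the case $k=2$ of the theorem.

For $k$-cuts of cost at most $\alpha\lambda_k$, Chekuri, Quanrud and Xu [3] proved $O(n^{\lfloor2\alpha(k-1)\rfloor})$, and Gupta, Harris, Lee and Li [6] proved $O(n^{\alpha k})$. The theorem improves this to $O(n^{\lfloor\alpha k\rfloor})$, and its exponent is optimal for every $\alpha>1$ [4].

The only earlier proof of the theorem that we know is the one in [4]. For $k=2$, it combines a refined splitting-off theorem, minimum-adjacency orders and fractional tree packing. For $k\ge3$, it adds a recursion on marked regions, a weighted random contraction process with frozen vertices, and a further induction using random forests.

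**What is new.** Our contribution is a simpler proof. We represent partitions by colorings and prove two facts by counting edges.

- If $r$ color boundaries can be moved independently, then some choice of their positions costs at least $r$ (Lemma 2).
- If many colorings of cost below $r$ form a sunflower on a vertex subset, then its core extends to a coloring of cost below $r-1$ (Lemma 3).

In a suitable vertex order, half of the cheap colorings change color only a bounded number of times (Lemma 1). Every large family of such colorings contains a movable boundary or a sunflower (Lemma 4). Either one uses up a unit of the cost budget, and an induction on the remaining budget gives the theorem. No outside result is needed. We make no attempt to optimize the implied constant, which is large.

**Sources of ideas.** The block recursion in Section 5 follows Marcus and Tardos [11] and its higher-dimensional version by Klazar and Marcus [10]. Lemma 1 is in the spirit of spanning paths with low crossing number [2]. Sunflowers [5] were applied to cuts in [6], and Lemma 4 is a relative of the unavoidable traces of [1]. From [4] we take the averaging argument for (2) below, and the idea of counting partial colorings that remain cheap under every choice from a prescribed menu.

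## 2. Setup

If $\lambda_k=0$ there is nothing to count. Otherwise, scale the costs so that $\lambda_k=k$, and put $s=\lceil\alpha k\rceil\ge k$. It suffices to show that $O(n^{s-1})$ partitions have cost below $s$. The only property of $G$ that we use is:

$$\text{every partition of $V$ into at least $k$ nonempty parts has cost at least $k$.}\tag{1}$$

Write $\partial(X)$ for the cost of the edges with exactly one end in $X$. Consider a partition of cost $x$ with $p\ge k$ parts. Keep the $k-1$ parts with smallest $\partial$ and merge the rest. By (1), $k\le(k-1)\cdot2x/p$, so $p\le2x$. Hence

$$\text{every partition of cost $x$ has at most $k+2x$ parts.}\tag{2}$$

Fix the constants $K=k+2s$ and $D=4K$, and a multiple $m$ of $3k$ such that

$$\sum_{\tau=1}^{m/3}\frac1\tau\ge4ks.\tag{3}$$

In particular $m\ge12ks$, so $m\ge4s$ and $m>D+2$.

A *word* on $U\subseteq V$ is a map $U\to[K]=\{1,\dots,K\}$, and a *coloring* is a word on $V$. The *distance* between two words on $U$ is the number of vertices where they differ. A map $P$ defined on $V$ *cuts* the edge $uv$ if $P(u)\ne P(v)$, and $c(P)$ is the total cost of the edges it cuts. By (2), it suffices to count the colorings of cost below $s$.

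Given a linear order of $V$, a *change* of a word on $U$ is a pair of consecutive elements of $U$ with different colors. Restricting a word never increases its number of changes.

**Lemma 1.** *There is a linear order of $V$ in which at least half of the colorings of cost below $s$ have at most $D$ changes.*

*Proof.* Let $\rho(u,v)$ be the fraction of these colorings in which $u$ and $v$ have different colors. Then $\rho$ satisfies the triangle inequality, and $\sum_{e\in E}c(e)\rho(e)<s$. Let $T$ be a minimum spanning tree of the complete graph on $V$ with lengths $\rho$.

For $x\in[0,1]$, delete from $T$ the edges longer than $x$. By minimality of $T$, every edge of $G$ between two of the resulting components is longer than $x$. So (2) gives
$$|\{e\in T:\rho(e)>x\}|\le k+2\,c(\{e\in E:\rho(e)>x\}).$$
Integrating over $x\in[0,1]$ shows that $T$ has length at most $k+2s=K$.

Order $V$ by first visit in a depth-first traversal of $T$. The sum of $\rho$ over consecutive vertices is at most $2K$. This sum is the average number of changes, so at least half of the colorings have at most $4K=D$ changes. ∎

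We fix this order from now on.

## 3. Two ways to spend one unit

A *ladder with $q$ steps* consists of vertices $u_1<\dots<u_{q-1}$ and two colors $a\ne b$. A word is *at step $i\in[q]$* of the ladder if it gives color $a$ to $u_1,\dots,u_{i-1}$ and color $b$ to $u_i,\dots,u_{q-1}$. Ladders have $m$ steps unless stated otherwise.

**Lemma 2.** *Let $L_1,\dots,L_r$ be ladders, where $0\le r\le s$. Suppose that for every $(i_1,\dots,i_r)\in[m]^r$ we are given a coloring that is at step $i_g$ of $L_g$ for all $g\in[r]$. Then one of these colorings has cost at least $r$.*

*Proof.* Assume $r\ge1$. We find $m$ of the colorings that together pay for $rm/k$ partitions into $k$ parts.

For $g\in[r]$, put $B_g=\{4g-3,4g-2,4g-1,4g\}\subseteq[m]$. Let *list $g$* be the following arrangement of $[m]$:
$$4g-2,\quad 4g,\quad(\text{the elements of }[m]\setminus B_g\text{ in increasing order}),\quad 4g-3,\quad 4g-1.$$
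For $i\in[m]$, let $P_i$ be the given coloring whose step on each $L_g$ is the position of $i$ in list $g$. The *column* of a vertex $v$ is $(P_1(v),\dots,P_m(v))$.

Let $a,b$ be the colors of $L_g$. The column of the $j$th vertex of $L_g$ has $b$ at the first $j$ indices of list $g$, and $a$ elsewhere. This has two consequences.

- The columns of the $j$th and $j'$th vertices of one ladder differ in exactly $|j-j'|$ entries.
- Columns from different ladders differ in at least two entries. Indeed, a column from $L_g$ reads $abaa$, $abab$ or $bbab$ on $B_g$, so it changes color at least twice there. On every other $B_{g'}$ it changes color at most once. Thus columns from $L_g$ and $L_{g'}$ differ both on $B_g$ and on $B_{g'}$.

Discard every $k$th vertex of each ladder. This leaves $rm/k$ *groups*, each consisting of $k-1$ consecutive vertices of a ladder. Columns within a group are distinct, and columns from different groups differ in at least two entries.

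Each group defines a partition of $V$ into $k$ parts. For each of its $k-1$ columns, one part consists of all vertices of $G$ with that column. The last part consists of all remaining vertices. It is nonempty because it contains the other groups.

An edge crosses this partition only if its ends have different columns and one of these columns belongs to the group. So an edge whose ends have equal columns crosses none of the partitions. Any other edge crosses at most two, and it crosses two only if its ends have columns from different groups. In every case, the number of partitions it crosses is at most the number of entries in which the two columns differ. That is the number of $P_i$ that cut the edge. By (1),
$$\sum_{i=1}^m c(P_i)\ge\frac{rm}{k}\cdot k=rm.\qquad∎$$

Words $Q_1,\dots,Q_p$ on $U$ form a *$p$-sunflower* with *core* $C\colon U\to[K]$ if the *petals* $\{v:Q_i(v)\ne C(v)\}$ are nonempty and pairwise disjoint. At each vertex of $U$, at least $p-1$ of the words agree with the core.

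**Lemma 3.** *Let $r\le s$. Let $P_1,\dots,P_m$ be colorings of cost below $r$ whose restrictions to some $U\subseteq V$ form a sunflower. Then some coloring of cost below $r-1$ takes the majority color at every vertex of $V$ where at least $m-1$ of the $P_i$ agree.*

*Proof.* Let $\mu(v)$ be a most frequent color among $P_1(v),\dots,P_m(v)$, and let $f(v)$ be the number of $i$ with $P_i(v)\ne\mu(v)$. We will reset to $\mu$ all vertices at which $f$ is at most a suitable threshold.

*Choosing the threshold.* For $\tau\in[m/3]$, put $M_\tau(v)=\mu(v)$ if $f(v)\le\tau$, and $M_\tau(v)=*$ otherwise, where $*$ is a new color. We claim that an edge $uv$ cut by exactly $w$ of the $P_i$ is cut by at most $w$ of the $M_\tau$.

We may assume $w<m/3$. If $f(u),f(v)\le m/3$, then at least $m/3$ of the $P_i$ agree with $\mu$ at both ends, which forces $\mu(u)=\mu(v)$. So $M_\tau$ cuts $uv$ only when exactly one of $f(u),f(v)$ is at most $\tau$. This happens for at most $|f(u)-f(v)|$ values of $\tau$. The color $\mu(u)$ occurs at $v$ at least $m-f(u)-w$ times, so $f(v)\le f(u)+w$. By symmetry $|f(u)-f(v)|\le w$, proving the claim.

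It follows that $\sum_\tau c(M_\tau)\le\sum_i c(P_i)<ms$. By (3), we can fix a $\tau$ with
$$4\tau\,c(M_\tau)\le m/k.$$

*Resetting.* Let $Z_i=\{v:f(v)\le\tau,\ P_i(v)\ne\mu(v)\}$. Obtain $P_i'$ from $P_i$ by giving each $v\in Z_i$ the color $\mu(v)$. Since $\tau\ge1$, every $P_i'$ takes the required majority colors. Compare the contributions of an edge to $c(P_i')+\partial(Z_i)$ and to $c(P_i)$.

- If it has no end in $Z_i$, the contributions are equal.
- Suppose it has an end in $Z_i$ and is not cut by $M_\tau$. Then both ends have $f\le\tau$ and the same value of $\mu$, so $P_i'$ does not cut it. If exactly one end is in $Z_i$, then $P_i$ cuts it. So the first contribution is at most the second.
- If it has an end in $Z_i$ and is cut by $M_\tau$, the first contribution is at most twice its cost.

Each vertex lies in at most $\tau$ of the sets $Z_i$, so each edge falls under the last case for at most $2\tau$ indices $i$. Therefore
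$$\sum_i c(P_i')+\sum_i\partial(Z_i)\le\sum_i c(P_i)+4\tau\,c(M_\tau)<mr+\frac mk.\tag{4}$$

A vertex of the $i$th petal lies in $Z_i$ and in no other $Z_j$. So membership in any $k-1$ of the sets $Z_i$ partitions $V$ into at least $k$ nonempty parts. By (1), the values of $\partial$ on these $k-1$ sets sum to at least $k$. Averaging gives
$$\sum_i\partial(Z_i)\ge\frac{mk}{k-1}\ge m+\frac mk.$$
With (4), this yields $\sum_i c(P_i')<m(r-1)$, so some $P_i'$ has cost below $r-1$. ∎

## 4. A sunflower or a staircase

Words $Q_1,\dots,Q_q$ on $U$ form a *$q$-staircase* on a $q$-step ladder with vertices $u_1<\dots<u_{q-1}$ in $U$ if

- $Q_i$ is at step $i$ for every $i$, and
- $Q_1$ and $Q_q$ differ at every $v\in U$ with $u_1\le v\le u_{q-1}$.

**Lemma 4.** *For all integers $d\ge0$ and $p,q\ge2$ there is a number $N(d,p,q)$ such that any $N(d,p,q)$ distinct words on a set $U$, each with at most $d$ changes, include a $p$-sunflower or a $q$-staircase.*

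*Proof.* We prove the version in which words may repeat and petals may be empty. The lemma follows by applying that version with $p+1$ in place of $p$, since among distinct words at most one petal is empty.

Use induction on $d$, and identify $U$ with $\{1,\dots,|U|\}$. If $Kp$ of the words are constant, then $p$ of them are equal and we are done. This covers $d=0$.

Otherwise, for any prescribed $R\ge\max(p,q)$, a long enough list contains $R^2$ nonconstant words with the same first color $a$ and the same last color $b$. To each of them assign the open real interval $(x,y)$, where $x$ is the last position of its initial constant run and $y$ is the first position of its final constant run.

Among these $R^2$ intervals, either $R$ are pairwise disjoint or $R$ share a point. (Repeatedly select the interval that ends first and remove all intervals meeting it. The intervals removed in one round share a point.)

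*Disjoint intervals.* Number them $(x_1,y_1),(x_2,y_2),\dots$ from left to right, so that $y_i\le x_{i+1}$. If $a=b$, the words form a sunflower whose core is the constant word $a$. If $a\ne b$, the first $q$ words form a staircase with $u_i=y_i$.

*A common point.* We may take this point to be a non-integer. Split $U$ there into a left and a right part. Each word loses its last change when restricted to the left part, and its first change when restricted to the right part. So induction applies to both parts.

For $R$ large enough, apply it first on the left, asking for a sunflower so large that it can be applied again to the right parts of that sunflower's members. A staircase on either part is a staircase on $U$. If none arises, we obtain $p$ words that form a sunflower on each part, and hence on $U$. ∎

## 5. Counting

Let $0\le j\le r\le s$ be integers, let $\mathbf L=(L_1,\dots,L_j)$ be a list of ladders, and let $U\subseteq V$. Define $F(r,\mathbf L,U)$ to be the set of words $Q$ on $U$ that have at most $D$ changes and satisfy the following condition:

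> For every $(i_1,\dots,i_j)\in[m]^j$, the word $Q$ extends to a coloring of cost below $r$ that is at step $i_g$ of $L_g$ for all $g\in[j]$.

For $j=0$, the condition just says that $Q$ extends to a coloring of cost below $r$. Call $h=r-j$ the *budget* of the family.

**Proposition 5.** *A family of budget $0$ is empty. For each $h\in[s]$ there is a constant $A_h$, depending only on $k$, $s$ and $h$, such that every family of budget $h$ on a nonempty set $U$ has at most $A_h|U|^{h-1}$ words.*

*Proof.* The first statement is Lemma 2. We proceed by induction on $h$. Let $F=F(r,\mathbf L,U)$ have budget $h\ge1$. Sunflowers and staircases in $F$ both lead to families of budget $h-1$:

**(a)** *The core of any $m$-sunflower in $F$ belongs to $\mathcal C=F(r-1,\mathbf L,U)$.*

Indeed, fix steps $i_1,\dots,i_j$ and apply Lemma 3 to the corresponding extensions of the $m$ words. These extensions all agree on the ladder vertices. So the resulting coloring is at the same steps, extends the core, and has cost below $r-1$. Also, any $D+2$ vertices are missed by some petal, since $m>D+2$. So the core has at most $D$ changes.

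**(b)** *If an $m$-staircase in $F$ has ladder $L$, and its words have a common restriction $Q$ to a set $W\subseteq U$, then $Q\in F(r,(\mathbf L,L),W)$.*

Indeed, the extensions of the $i$th word of the staircase serve for step $i$ of $L$.

Put $N=N(D,m,m)$. If $h=1$, then by (a), and by (b) with $W=\varnothing$, the family $F$ contains neither an $m$-sunflower nor an $m$-staircase. So we can take $A_1=N$.

Now let $h\ge2$. Put $\nu=|U|$ and
$$t=4N,\qquad \ell=2Dt,\qquad M=N(D,m,2\ell+2).$$
The first and last words of a $(2\ell+2)$-staircase have distance more than $2\ell$. So Lemma 4 gives:

**(c)** *Any $M$ words of $F$ with pairwise distances at most $2\ell$ include an $m$-sunflower.*

Call a word of $F$ *near* if it is within distance $\ell$ of some word of $\mathcal C$, and *far* otherwise.

*Near words.* Label each near word $Q\notin\mathcal C$ by a triple $(C,v,Q(v))$, where $C$ is a closest word of $\mathcal C$ and $v$ is a vertex with $Q(v)\ne C(v)$. Suppose $M$ words share a label. By (c) and (a), they include an $m$-sunflower with core $C'\in\mathcal C$. All its members have the same color at $v$, so $C'(v)\ne C(v)$.

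The core $C'$ takes the strict majority color at every vertex, so it is the unique word minimizing the total distance to the members. Hence some member is closer to $C'$ than to $C$, a contradiction. The number of near words is therefore at most
$$(1+KM\nu)\,|\mathcal C|\le(1+KM)A_{h-1}\nu^{h-1}.$$

*Far words.* Split $U$ into $\lceil\nu/t\rceil$ blocks of at most $t$ consecutive vertices. Let $W$ consist of the first vertex of each block. Group the far words into *classes* by their restriction to $W$. These restrictions lie in $F(r,\mathbf L,W)$, so the classes with fewer than $N$ words contain at most $N\,|F(r,\mathbf L,W)|$ words in total.

Two words in one class can differ only on blocks within which one of them has a change. So their distance is at most $2Dt=\ell$. If a class contained an $m$-sunflower, each petal would thus have size at most $\ell$, and its members would be near by (a). So no class contains an $m$-sunflower. By (c), every class has fewer than $M$ words.

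By Lemma 4, a class with at least $N$ words contains an $m$-staircase, on some ladder $L$. Its first and last words agree on $W$, so no vertex of $W$ lies in the range $[u_1,u_{m-1}]$ of $L$. Hence $L$ lies within one block. There are at most $K^2t^m\nu$ such ladders. By (b) and the induction hypothesis, each of them arises from at most $A_{h-1}\nu^{h-2}$ classes. So the classes with at least $N$ words contain at most $K^2t^mMA_{h-1}\nu^{h-1}$ words in total.

*The recurrence.* With $A'=(1+KM+K^2t^mM)A_{h-1}$, we have shown that
$$|F(r,\mathbf L,U)|\le A'\nu^{h-1}+N\,|F(r,\mathbf L,W)|.$$
Take $A_h=\max(K^t,2A')$ and use induction on $\nu$. If $\nu\le t$, then $|F|\le K^t\le A_h$. If $\nu>t$, then $|W|\le2\nu/t=\nu/(2N)$. Since $h\ge2$,
$$|F|\le A'\nu^{h-1}+NA_h\Big(\frac{\nu}{2N}\Big)^{h-1}\le\Big(A'+\frac{A_h}2\Big)\nu^{h-1}\le A_h\nu^{h-1}.\qquad∎$$

**Proof of the theorem.** With the empty list of ladders, $F(s,\varnothing,V)$ is the set of colorings of cost below $s$ that have at most $D$ changes. By Lemma 1 and Proposition 5, there are at most $2A_sn^{s-1}$ colorings of cost below $s$. By (2), every partition of cost below $\alpha\lambda_k=\alpha k\le s$ is the partition into color classes of one of these colorings. Since $s=\lceil\alpha k\rceil$, the theorem follows. ∎
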